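\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hA}{\widehat{A}}

\title[The tetracanonical map in maximal Albanese dimension]{A short proof that the tetracanonical map is birational in maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tirabassi's theorem on the birationality of the $4$-canonical map of varieties of general type and maximal Albanese dimension. It uses neither generic vanishing theory nor $M$-regularity.
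\end{abstract}

\maketitle

\section{Introduction}

Every sufficiently high pluricanonical system of a variety of general type defines a birational map, and one would like to know how high is high enough.

For varieties of \emph{maximal Albanese dimension}, those whose Albanese map is generically finite onto its image, there is a bound independent of the dimension. The bound $6$ is due to Chen and Hacon \cite{CH2}, and Jiang \cite{J1} lowered it to $5$. Tirabassi \cite{T} then obtained the following result.

\begin{thmA}
Let $Z$ be a smooth complex projective variety of general type and maximal Albanese dimension. Then $|\omega_Z^{\otimes4}|$ defines a birational map onto its image.
\end{thmA}

Later Jiang, Lahoz and Tirabassi \cite{JLT} reached the optimal bound $3$ by a longer induction on the dimension, and Zhang \cite{Z} treated the tetracanonical map in positive characteristic using test ideals. The aim of this note is a simpler proof of Theorem~A; we do not recover the bound $3$.

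The proofs in \cite{T} and \cite{JLT} rest on generic vanishing theory. The shorter one, that of \cite{T} (taken up again in \cite{J2}), quotes three substantial results. These are the structure theorem of Green--Lazarsfeld and Simpson for the locus $V^0(\omega_Z)$ \cite{GL,S}, the theorem of Chen and Hacon that this locus generates $\Pic^0(Z)$ \cite[Theorem~1]{CH1}, and the generation theorem of Pareschi and Popa for $M$-regular sheaves \cite{PP1}. We use none of them. Our inputs are Nadel vanishing, Mukai's equivalence and Hodge symmetry, on which that proof also depends.

As in \cite{CH2,PP3,T}, points are separated by products of two twisted bicanonical sections. From \cite{T} we also keep the intermediate goal, which is that a general point is a base point only for a set of twists of codimension at least two, and the idea of reaching it by multiplying twisted canonical sections. The three results above are replaced as follows.
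\begin{itemize}
\item A degree count on the square of a curve (Lemma~\ref{lem:square}) makes the structure of $V^0(\omega_Z)$ irrelevant.
\item Riemann--Roch on a fibre of the addition map $Z\times\Gamma\to\Alb(Z)$, with $\Gamma$ a curve, shows in a few lines that $V^0(\omega_Z)$ is large (Claim~\ref{cl:large}). This is a form of the Chen--Hacon theorem. From its original proof we keep the use of Mukai's theorem to show that a direct image is zero. We do not need Koll\'ar's decomposition theorem or the Ein--Lazarsfeld characterization of abelian varieties, which enter there (see \cite{P} for a Fourier--Mukai treatment of the latter).
\item Separation of points is read off from the full faithfulness of the Fourier--Mukai functor, in the spirit of \cite{CH2} and \cite{BLNP}.
\end{itemize}
The first two arguments are, to our knowledge, new in this context.

When $\chi(\omega_Z)>0$, Theorem~A already follows from \cite{CH2}. The difficulty lies in the case $\chi(\omega_Z)=0$, which does occur \cite[Example~1.13]{EL}. The proof below treats both cases at once.

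\medskip
Throughout, $Z$ is as in Theorem~A, of dimension $n\ge1$, with canonical bundle $\omega$, canonical divisor $K_Z$ and Albanese map $a\colon Z\to A$. We identify $\hA=\Pic^0(A)$ with $\Pic^0(Z)$ and write its group law additively. The base locus of a line bundle $L$ is $\Bs(L)$. The ideal and the skyscraper sheaf of a point $x$ are $\I_x$ and $\C(x)$.

\section{Setup and definitions}

We quote the following standard results.

\smallskip
\noindent\textbf{Nadel vanishing} \cite[11.1.8, 11.2.12, 11.3.12]{L}. Let $L$ be a big line bundle on $Z$. Its asymptotic multiplier ideal $\J(\|L\|)$ is nonzero, contains the base ideal of $|L|$, and depends only on the numerical class of $L$. Moreover $H^i(Z,\omega\otimes L\otimes\J(\|L\|))=0$ for $i>0$.

\smallskip
\noindent\textbf{Mukai's theorem} \cite[Theorem~2.2]{M}. Let $\PP$ be the Poincar\'e bundle on $A\times\hA$. The functor
\[
\Phi\colon D^b(A)\to D^b(\hA),\qquad \Phi(G)=R\pr_{2*}(\pr_1^*G\otimes\PP),
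\]
is an equivalence. It takes $\C(p)$ to the line bundle $\PP_p=\PP|_{\{p\}\times\hA}$. The derived fibre of $\Phi(G)$ at $\beta$ is $R\Gamma(A,G\otimes\beta)$, so $G=0$ if this vanishes for every $\beta$.

\smallskip
\noindent\textbf{Hodge symmetry.} Every $\beta\in\hA$ is a unitary flat line bundle, and therefore $h^p(Z,\beta^{-1})=h^0(Z,\Omega_Z^p\otimes\beta)$.

\smallskip
Consider the closed subset
\[
V^0(\omega)=\{\beta\in\hA \mid H^0(Z,\omega\otimes\beta)\ne0\}.
\]
The next remark is well known (see \cite{EL}).

\begin{lem}\label{lem:hodge}
If $\beta\notin V^0(\omega)$, then $H^i(Z,\omega\otimes\beta)=0$ for all $i$.
\end{lem}

\begin{proof}
If $H^i(Z,\omega\otimes\beta)\neq0$, Serre duality and Hodge symmetry give a nonzero section $\eta$ of $\Omega_Z^{n-i}\otimes\beta$. As $a$ is generically finite, global $1$-forms span the cotangent space at a general point of $Z$. So the wedge product of $\eta$ with $i$ suitable $1$-forms is a nonzero section of $\omega\otimes\beta$.
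\end{proof}

Put $\J=\J(\|\omega\|)$ and $\F=\omega^{\otimes2}\otimes\J$. Since $\J=\J(\|\omega\otimes\beta\|)$ for every $\beta\in\hA$, we have
\begin{equation}\label{eq:sections}
H^0(Z,\omega\otimes\beta)=H^0(Z,\omega\otimes\beta\otimes\J),
\end{equation}
and $H^i(Z,\F\otimes\beta)=0$ for $i>0$. Hence $\E=\Phi(Ra_*\F)$ is a vector bundle on $\hA$, with fibre $H^0(Z,\F\otimes\beta)\subseteq H^0(Z,\omega^{\otimes2}\otimes\beta)$ at $\beta$.

Let $x\in Z$ lie outside the zero locus of $\J$. Choosing a basis of the fibre of $\F$ at $x$ gives a surjection $\F\to\C(x)$, and hence morphisms
\[
r_x\colon Ra_*\F\to\C(a(x)),\qquad e_x=\Phi(r_x)\colon\E\to\PP_{a(x)}.
\]
On the fibre over $\beta$, the map $e_x(\beta)$ evaluates sections of $\F\otimes\beta$ at $x$.

\section{Proof of Theorem A}

As in \cite{T}, the proof applies to every twist of $\omega^{\otimes 4}$.

\begin{thm}\label{thm:main}
For every $\alpha\in\Pic^0(Z)$, the system $|\omega^{\otimes4}\otimes\alpha|$ defines a birational map onto its image.
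\end{thm}

We begin with an elementary lemma.

\begin{lem}\label{lem:square}
Let $\Delta$ be an effective divisor on an abelian variety $X$, and let $c\colon C\to X$ be a morphism from a smooth projective curve. Suppose that $c(s)+c(t)\notin\Delta$ for all $s,t$ in a nonempty open subset of $C$. Then $\deg c^*\mathcal O_X(\Delta)=0$.
\end{lem}

\begin{proof}
Let $d$ be this degree, and define $m\colon C\times C\to X$ by $m(s,t)=c(s)+c(t)$. The divisor $m^*\Delta$ has degree $d$ on the fibres of both projections. By hypothesis it is a sum of such fibres, so its degree on the diagonal is $2d$. But on the diagonal $m$ equals $[2]\circ c$, and $[2]^*\Delta$ is numerically equivalent to $4\Delta$. Thus $2d=4d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On each irreducible component $W$ of $V^0(\omega)$, fix a point $\tau_W$ where $h^0(\omega\otimes\tau)$ takes its minimum on $W$. Let $U\subseteq Z$ be the nonempty open set of points $x$ such that
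\begin{enumerate}
\item[(i)] $x$ is not in the zero locus of $\J$;
\item[(ii)] $a$ is finite over a neighbourhood of $a(x)$;
\item[(iii)] $x\notin\Bs(\omega\otimes\tau_W)$ for every $W$.
\end{enumerate}

\begin{claim}\label{cl:codim}
For $x\in U$, the zero locus of $e_x$ has codimension at least $2$ in $\hA$.
\end{claim}

We first deduce the theorem. Let $x\neq y$ be points of $U$, and suppose that $e_x(\beta)$ and $e_y(\beta)$ are linearly dependent for every $\beta$. By Claim~\ref{cl:codim}, outside a closed set of codimension at least $2$ both $e_x$ and $e_y$ are surjective, and so they have the same kernel. There we can write $e_y=\lambda\circ e_x$, with $\lambda\colon\PP_{a(x)}\to\PP_{a(y)}$. By Hartogs' theorem, $\lambda$ and this identity extend to all of $\hA$. Since $\Phi$ is fully faithful, $r_y=\lambda_0\circ r_x$ for some $\lambda_0\colon\C(a(x))\to\C(a(y))$. Consequently
\[
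(r_x,r_y)\colon a_*\F\longrightarrow\C(a(x))\oplus\C(a(y))
\]
is not surjective. This is absurd: the map is the direct image of the surjection $\F\to\C(x)\oplus\C(y)$, and by (ii) the functor $a_*$ is exact near $a(x)$ and $a(y)$.

Thus $e_x(\beta)$ and $e_y(\beta)$ are independent for general $\beta$. For general $\beta$ we also have $e_y(\alpha-\beta)\ne0$. So there are a section of $\omega^{\otimes2}\otimes\beta$ that vanishes at $x$ but not at $y$, and a section of $\omega^{\otimes2}\otimes\alpha\otimes\beta^{-1}$ that does not vanish at $y$. Their product is a section of $\omega^{\otimes4}\otimes\alpha$ that vanishes at $x$ but not at $y$. The map given by $|\omega^{\otimes4}\otimes\alpha|$ is therefore defined and injective on $U$, hence birational onto its image.

\medskip
Claim~\ref{cl:codim} will follow from Lemma~\ref{lem:square} and the next statement.

\begin{claim}\label{cl:large}
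Let $j\colon\Gamma\to A$ be a nonconstant morphism from a smooth projective curve. Then $j^*V^0(\omega)$ is an infinite subset of $\Pic^0(\Gamma)$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:codim}.}
Suppose that $e_x$ vanishes along a prime divisor $\Delta\subset\hA$. Like any nonzero effective divisor on an abelian variety, $\Delta$ is numerically the pullback of an ample divisor under a surjective homomorphism $\pi\colon\hA\to Q$ with $Q\ne0$ \cite[\S3.3]{BL}. The dual homomorphism $\widehat Q\to A$ has finite kernel, so we can choose a nonconstant $j\colon\Gamma\to A$ that factors through it. Then $j^*\beta$ depends only on $\pi(\beta)$. By Claim~\ref{cl:large}, $\pi$ is nonconstant on some component $W$ of $V^0(\omega)$.

By semicontinuity and (iii), for $\tau$ in a Zariski neighbourhood $W^\circ$ of $\tau_W$ in $W$ we have
\[
h^0(\omega\otimes\tau\otimes\I_x)\le h^0(\omega\otimes\tau_W\otimes\I_x)<h^0(\omega\otimes\tau_W)\le h^0(\omega\otimes\tau).
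\]
So for each $\tau\in W^\circ$ there is a section $u_\tau$ of $\omega\otimes\tau$ with $u_\tau(x)\ne0$. By \eqref{eq:sections}, a product $u_\tau u_{\tau'}$ is a section of $\F\otimes\tau\otimes\tau'$. Hence $e_x(\tau+\tau')\neq0$, and so
\[
\tau+\tau'\notin\Delta\qquad\text{for all }\tau,\tau'\in W^\circ.
\]
Let $c\colon C\to W$ be the normalization of an irreducible curve in $W$ that meets $W^\circ$ and is not contracted by $\pi$. Then $\Delta$ has positive degree on $C$, which contradicts Lemma~\ref{lem:square}.

\medskip
\noindent\emph{Proof of Claim~\ref{cl:large}.}
Suppose that $j^*V^0(\omega)$ is finite, and let $N$ be a general line bundle of degree $g(\Gamma)-1$ on $\Gamma$. For $\beta\in V^0(\omega)$, the bundle $N\otimes j^*\beta$ has no cohomology. For $\beta\notin V^0(\omega)$, the bundle $\omega\otimes\beta$ has no cohomology, by Lemma~\ref{lem:hodge}. Put
\[
L=\omega\boxtimes N,\qquad \mu\colon Z\times\Gamma\to A,\quad\mu(z,t)=a(z)+j(t).
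\]
Since $\mu^*\beta=a^*\beta\boxtimes j^*\beta$, the K\"unneth formula shows that $L\otimes\mu^*\beta$ has no cohomology for any $\beta\in\hA$. By Mukai's theorem, $R\mu_*L=0$.

Let $E$ be the fibre of $\mu$ over a general point of its image. By base change $L|_E$ has no cohomology, so $E$ is not finite. The image of $\mu$ has dimension at least $n$. It therefore has dimension exactly $n$, and $E$ is a smooth curve, possibly disconnected, with trivial normal bundle. Omitting pullbacks from the notation, we have $K_E=(K_Z+K_\Gamma)|_E$, and Riemann--Roch gives
\[
0=\chi(E,L|_E)=\tfrac12K_Z\cdot E+\bigl(N-\tfrac12K_\Gamma\bigr)\cdot E=\tfrac12K_Z\cdot E,
\]
because $N-\frac12K_\Gamma$ has degree $0$ on $\Gamma$.

On the other hand $K_Z$ is big, so a positive multiple of it is linearly equivalent to $H+D$, with $H$ ample and $D$ effective. The general fibre $E$ meets $D\times\Gamma$ in a finite set, since $\dim(D\times\Gamma)\le n$. Also $E\to Z$ is finite, since $j$ is nonconstant. Hence $K_Z\cdot E>0$. This contradiction proves Claim~\ref{cl:large}, and with it the theorem.
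\end{proof}

\end{document}
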